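# Localization and Its Breakdown for Photon Pairs in Waveguide Quantum Electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered chain of two-level atoms coupled to a waveguide can localize single photons. We prove that the transmission of photon pairs through such a chain nevertheless decays no faster than a power of the number of atoms $N$. For a smooth pulse, the probability that two photons are transmitted within a fixed time of the pulse front is almost surely $N^{-3/2+o(1)}$, while for one photon it is smaller than every power of $N$. This holds for any chirality, for position and frequency disorder of any strength, and with or without loss and retardation. The lower bound extends to every photon number $n\ge2$ and to coherent pulses.

## I. INTRODUCTION

Atoms coupled to a one-dimensional waveguide combine strong multiple scattering with a nonlinearity that acts at the level of two photons [1]. In chiral waveguides the coupling also depends on the direction of propagation [2]. Atomic positions and transition frequencies are never perfectly controlled, so it is natural to ask how much light crosses a long disordered chain.

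Most work on this question concerns one photon. Witthaut and Sørensen studied position disorder numerically [3]. Mirza, Hoskins and Schotland calculated the attenuation length of a lossy chiral chain with frequency disorder, and gave numerical evidence that both kinds of disorder localize a photon in a bidirectional waveguide [4]. They later described a general proof as an open problem [5]. Fedorovich et al. examined the competition between chirality and disorder [6], and Tian and Lü studied the lifetimes of the localized modes [7]. Localization theorems are available for related lattice models [8].

Less is known for several photons. The closest result is that of Mahmoodian et al. [9], who used the Bethe ansatz to find an $N^{-3/2}$ law for weak light in a perfectly chiral, lossy chain of identical atoms. They explained it by the conversion of two resonant photons into a far-detuned pair, and found similar behavior in simulations of up to 100 weakly coupled, randomly placed atoms with back reflections. Their derivation does not apply when coherent backscattering causes localization. In that setting, Fayard et al. argued for many-body localization, while noting that extended states of opposite detuning can combine into a resonant pair [10]. Photon correlations in frequency-disordered chains were studied in Ref. [11].

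Here we treat one and two photons in the model of Ref. [4]. We prove single-photon localization in lossless chains, with an explicit bound for position disorder and an exception at Bragg spacing for frequency disorder. Our main result is that this localization does not extend to pairs. The mechanism identified in Ref. [9] survives arbitrarily strong backscattering and transmits pairs with probability at least $N^{-3/2-o(1)}$. We prove that this exponent is exact in every finite detection window. It is also exact for the total transmission of lossy chains that are chiral or have no retardation.

Section II introduces the model and states the main theorem. Section III treats single-photon localization. Section IV contains the one-photon estimates that are used in Section V to prove the theorem. Section VI discusses the results and their limits.

## II. CHIRAL AND BIDIRECTIONAL WAVEGUIDES

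For atoms at $x_1<\dots<x_N$, the Hamiltonian of Ref. [4] is

$$
\begin{aligned}
H={}&\sum_j(\omega_j-i\gamma)\sigma_j^\dagger\sigma_j+\int dx\,c_R^\dagger(\omega_0-iv_R\partial_x)c_R+\int dx\,c_L^\dagger(\omega_0+iv_L\partial_x)c_L\\
&+\sum_{m=R,L}\sum_jV_m\left[c_m^\dagger(x_j)\sigma_j+\text{h.c.}\right].
\end{aligned}\tag{1}
$$

The two-level operators $\sigma_j$ of different atoms commute, and $\gamma\ge0$ is the loss rate. Frequencies are measured from the carrier of the incident pulse, in an arbitrary fixed unit. We write $\Gamma_m=V_m^2/2v_m$, $\Gamma=\Gamma_R+\Gamma_L$, $\alpha=\sqrt{2\Gamma_R}>0$ and $\beta=\sqrt{2\Gamma_L}\ge0$.

A round trip across the gap between atoms $j$ and $j+1$ multiplies a wave by

$$
D_j(\omega)=e^{i(\phi_j+\omega\tau_j)},\qquad \tau_j=(x_{j+1}-x_j)(v_R^{-1}+v_L^{-1}),\tag{2}
$$

where $\phi_j=-\omega_0\tau_j$. We allow $\phi_j$ and $\tau_j\ge0$ to be separate parameters. This includes the *Markovian* chain, in which $\tau_j=0$ and the phases are retained. In a chiral waveguide ($\beta=0$) the $D_j$ play no role, so we regard it as Markovian with $\phi_j=\pi$.

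### A. One-photon states

Let $b_j$ be $-i$ times the amplitude of atom $j$. Let $R_j$ and $L_j$ be the flux-normalized right- and left-going amplitudes incident on it. We use the retarded time $t-(x_j-x_1)/v_R$ and remove the propagation phase of the right-going wave. The jump conditions at the atoms give

$$
\begin{gathered}
\dot b_j=-(i\omega_j+\gamma+\Gamma)b_j-\alpha R_j-\beta L_j,\qquad R_{j+1}=R_j+\alpha b_j,\\
L_{j-1}(t)=e^{i\phi_{j-1}}(L_j+\beta b_j)(t-\tau_{j-1}),\qquad L_N=0 .
\end{gathered}\tag{3}
$$

The input is $R_1$ and the output is $R_{N+1}$. We use the transform $b(\omega)=\int e^{i\omega t}b(t)\,dt$. Eliminating the fields gives $Mb=-\alpha R_1\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$ and

$$
M_{jk}(\omega)=\begin{cases}-i(\omega-\omega_j)+\gamma+\Gamma,&j=k,\\ \alpha^2,&j>k,\\ \beta^2D_j\cdots D_{k-1},&j<k.\end{cases}\tag{4}
$$

With $G=M^{-1}$, the amplitudes for absorption, emission to the right, and transmission are

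$$
u=-\alpha G\mathbf 1,\qquad s=\alpha G^T\mathbf 1,\qquad S=1-\alpha^2\mathbf 1^TG\mathbf 1.\tag{5}
$$

Two symmetries will be useful. Transposing $M$ and reversing its indices gives the matrix of the chain in reverse order. Conjugating $M$ by $\mathrm{diag}(D_1\cdots D_{j-1})$ and transposing exchanges $\alpha$ and $\beta$, an operation we denote by $\sharp$. Hence

$$
s_j=-u^{\rm rev}_{N+1-j},\qquad S=S^{\rm rev},\qquad G_{jk}=D_j\cdots D_{k-1}G^\sharp_{kj}\quad(j<k).\tag{6}
$$

The atomic equation in (3) can also be written as

$$
\lambda_jb_j=-(\alpha R_{j+1}+\beta L_j),\qquad \lambda_j=-i(\omega-\omega_j)+\gamma+\Gamma-\alpha^2.\tag{7}
$$

Define the reflection amplitudes just behind and just in front of atom $j$ by $L_j=\rho_jR_{j+1}$ and $L_j+\beta b_j=\rho_j'R_j$. With $y_j=(\alpha+\beta\rho_j)/\lambda_j$ and $\rho_N=0$, we obtain

$$
b_j=-y_jR_{j+1},\quad R_j=(1+\alpha y_j)R_{j+1},\quad \rho_j'=\frac{\rho_j-\beta y_j}{1+\alpha y_j},\quad \rho_{j-1}=D_{j-1}\rho'_j.\tag{8}
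$$

Finally, (3) implies the balance

$$
\partial_t|b_j|^2=|R_j|^2+|L_j|^2-|R_{j+1}|^2-|L_j+\beta b_j|^2-2\gamma|b_j|^2 .
$$

For $R_1=0$, Eq. (3) therefore defines a contraction semigroup $U(t)$ on the atoms and the field in transit between them. In a Markovian chain $\|U(t)\|\le e^{-\gamma t}$. The atomic block $g(t)$ of $U(t)$ has transform $G(\omega)$ and satisfies $g(0)=1$ and $\|g(t)\|\le1$.

### B. Two-photon states

We use the standard representation of atoms as bosons whose double occupation is forbidden [1,12]. The two-excitation state obeys the free bosonic Schrödinger equation, apart from a source $q_j(t)$ on each doubly occupied atom that keeps the amplitude there equal to zero. For the input $f(t_1)f(t_2)$, this condition reads

$$
b_j(t)^2+\sum_k\int_0^t g_{jk}(t-t')^2q_k(t')\,dt'=0,\tag{9}
$$

where $b$ solves (3) with $R_1=f$, and $f$ vanishes for $t\le0$. Shifting each atom's clock to retarded time does not change the form of (9). Differentiating gives a Volterra equation of the second kind, so $q$ is unique and exponentially bounded.

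The amplitude for both photons to be transmitted is the free amplitude plus the radiation of the sources:

$$
\psi(\nu_1,\nu_2)=S(\nu_1)S(\nu_2)f(\nu_1)f(\nu_2)+\sum_js_j(\nu_1)s_j(\nu_2)q_j(\nu_1+\nu_2).\tag{10}
$$

By (9), $q(z)=-K(z)^{-1}F(z)$, where

$$
K_{jk}(z)=\int_0^\infty e^{izt}g_{jk}(t)^2dt,\qquad F_j(z)=\int_0^\infty e^{izt}b_j(t)^2dt.\tag{11}
$$

These formulas extend analytically to all $\nu_1,\nu_2$ in the upper half-plane for which $K(\nu_1+\nu_2)$ is invertible.

The matrix $K$ is a compression of the Laplace transform of the contraction semigroup $U\otimes U$. Its Hermitian part $\mathrm{Re}\,K(z)$ is therefore nonnegative for $\mathrm{Im}\,z>0$, and for $\mathrm{Im}\,z>-2\gamma$ in a Markovian chain.

The probabilities that an incident photon, or both photons of an incident pair, are transmitted by retarded time $t_*$ are

$$
P_1(t_*)=\int_0^{t_*}|R_{N+1}|^2dt,\qquad P_2(t_*)=\int_0^{t_*}\!\!\int_0^{t_*}|\psi(t_1,t_2)|^2dt_1dt_2.\tag{12}
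$$

### C. Disordered arrangement

We make three assumptions, and denote disorder averages by $\langle\cdot\rangle$.

1. The pairs $(\phi_j,\tau_j)$ are independent and identically distributed (i.i.d.). We exclude only the case in which $\tau_j=0$ and $e^{i\phi_j}=1$ almost surely.
2. The $\omega_j$ are i.i.d. and independent of the gaps, with $\langle e^{\epsilon|\omega_j|}\rangle<\infty$ for some $\epsilon>0$.
3. The envelope $f$ is a real, normalized Schwartz function that vanishes for $t\le0$ and is positive and convex on some interval $(0,t_0)$.

The gaps or the frequencies may be nonrandom. An example of an allowed pulse is $f\propto e^{-t-1/t}$ for $t>0$.

**Theorem.** *Fix $0<t_*<\infty$. Almost surely, as $N\to\infty$,*

$$
P_1(t_*)=O(N^{-p})\ \text{ for every }p,\qquad \frac{\ln P_2(t_*)}{\ln N}\to-\frac32 .\tag{13}
$$

*If $\gamma>0$ and the chain is Markovian or chiral, (13) also holds for $t_*=\infty$. In all cases, if the input is a state of the mode $f$ with nonzero probability of containing two or more photons, then almost surely*

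$$
\Pr(\text{at least two photons are transmitted})\ge N^{-3/2-o(1)}.\tag{14}
$$

## III. SINGLE-PHOTON LOCALIZATION

In this section $\gamma=0$, $\beta>0$ and $\omega$ is real. Following Ref. [4], we set $T=|S|^2$ and $\xi^{-1}=-\lim\langle\ln T\rangle/N$. A single atom transmits with probability

$$
T_j=1-\frac{4\Gamma_R\Gamma_L}{\Gamma^2+(\omega-\omega_j)^2}.
$$

### A. Position disorder

We use the unitary representation method of Refs. [13,14]. A lossless scatterer of transmission $T>0$ converts a reflection amplitude $\rho$ behind it into an amplitude $m(\rho)$ in front of it. The map $m$ is a Möbius automorphism of the unit disk, with $|m'(\rho)|=T/|1-r\rho|^2$ and $|r|^2=1-T$. The chain corresponds to $m_1\circ D_1\circ m_2\circ\dots\circ m_N$.

The operator $\pi(m)v=|m'|^{1/2}\,v\circ m$ is unitary on $L^2$ of the unit circle with normalized measure, and compositions become products. Gauss's formula for the arithmetic-geometric mean gives

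$$
\sqrt T\le(1,\pi(m)1)=\frac{\sqrt T}{\mathrm{AGM}(1,\sqrt T)}\le T^{1/4}.\tag{15}
$$

If $T=0$ we put $\pi=0$.

Let $\chi_*=\sup_{n\ge1}|\langle D_j^n\rangle|$, and let $\Pi$ be the projection onto constants. The operator $\langle\pi(D_j)\rangle$ multiplies $\rho^n$ by $\langle D_j^n\rangle$, so it equals $(1-\chi_*)\Pi+\chi_*B$ with $\|B\|\le1$.

The averaged operator of an atom together with its two adjacent gaps is thus a convex combination of contractions. One of them has weight $(1-\chi_*)^2$ and, by (15), norm at most $\langle T_j^{1/4}\rangle$. Independence now yields

$$
\langle\sqrt T\rangle\le\left[1-(1-\chi_*)^2\big(1-\langle T_j^{1/4}\rangle\big)\right]^{\lfloor (N-1)/2\rfloor}.\tag{16}
$$

By Jensen's inequality and $1-T_j^{1/4}\ge(1-T_j)/4$,

$$
\xi^{-1}\ge(1-\chi_*)^2\left\langle\frac{\Gamma_R\Gamma_L}{\Gamma^2+(\omega-\omega_j)^2}\right\rangle.\tag{17}
$$

We have $\chi_*<1$ whenever the round-trip phase has a density. For a Gaussian phase of variance $\sigma^2$, $\chi_*=e^{-\sigma^2/2}$.

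In a Markovian chain $\chi_*$ does not depend on $\omega$. If $\chi_*<1$, Eq. (16) gives

$$
\langle P_1(\infty)\rangle\le C\int|f(\omega)|^2e^{-cN/(1+\omega^2)}d\omega .
$$

By the Borel–Cantelli lemma, $P_1(\infty)$ is then almost surely smaller than every power of $N$, even without loss.

### B. Frequency disorder

Let the chain be periodic, $D_j=D$, with Gaussian $\omega_j$ of nonzero variance. By (8), every $m_j$ has the fixed points $-\alpha/\beta$ and $-\beta/\alpha$. Let $\rho_*\neq0$ be the one in the closed disk.

As $\omega_j$ varies, $m_j$ runs through the nontrivial rotations about $\rho_*$ or, if $\alpha=\beta$, the parabolic maps fixing $-1$. The resulting group preserves exactly one probability measure on the circle: the harmonic measure from $\rho_*$, or the point mass at $-1$. Multiplication by $D\ne1$ does not preserve this measure.

Furstenberg's theorem [13] states that i.i.d. matrices in $SU(1,1)$ with finite mean logarithmic norm have a positive Lyapunov exponent if their support preserves no probability measure on the circle. The squared norm of the matrix of $m$ lies between $1/T$ and $4/T$, and $\langle\ln T_j\rangle$ is finite. Hence $\xi<\infty$ for $D\ne1$.

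At the Bragg condition $D=1$ there is no localization. If $\alpha\ne\beta$, the composite map fixes $\rho_*$, so $|m(0)|\le2|\rho_*|/(1+\rho_*^2)$. This gives $T\ge(\Gamma_R-\Gamma_L)^2/\Gamma^2$ for every $N$. If $\alpha=\beta$, the parabolic translations add, and $T^{-1}=1+\Gamma^2\big[\sum_j(\omega-\omega_j)^{-1}\big]^2$. Thus $\langle\ln T\rangle=O(\ln N)$.

## IV. ATTENUATION AND TRANSPARENCY

We return to the general setting of Section II C. Call $\omega$ *admissible* if $h=\mathrm{Im}\,\omega\ge1$, or if $h=0$ and the chain is lossy and Markovian. Put

$$
\kappa=\gamma+h,\qquad \ell=\ln N,\qquad \Lambda=|\omega|+\ell,\qquad \chi=\langle D_j(\omega)\rangle .
$$

There is a $\delta>0$ such that $|1-\chi|\ge\delta$ at every admissible frequency. Indeed, either $|\chi|\le\langle e^{-\tau_j}\rangle<1$, or the chain is Markovian and $\chi=\langle e^{i\phi_j}\rangle\ne1$.

Almost surely, $\max_{j\le N}|\omega_j|\le C\ell$ for large $N$. We condition on the $\omega_j$, so that probabilities below refer to the gaps. The positive constants $c,C$ never depend on $N$, the frequency or the atomic indices.

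### A. Decay of the flux

Add a source $e$ on the atoms, so that $Mb=-\alpha R_1\mathbf 1+e$. Let $J_j=|R_{j+1}|^2-|L_j|^2$ be the net flux behind atom $j$, with $D_0=1$. Multiplying the atomic equation by $\bar b_j$ and using $|D_j|\le1$ gives

$$
J_{j-1}-J_j\ge2\kappa|b_j|^2-2\,\mathrm{Re}(\bar b_je_j).\tag{18}
$$

Here $J_N\ge0$, and $J_0\le0$ if $R_1=0$. Summing (18) shows that $\|G\|\le1/\kappa$ and that $|S|,|\rho_j|,|\rho'_j|\le1$.

Each gap satisfies $|1-D_j|\ge\delta/2$ with probability at least $\delta/4$. Moreover, $\rho_j'$ depends only on the gaps behind atom $j$. The variables $(D_{j-1}-\chi)\rho_j'$ are therefore bounded martingale differences as $j$ decreases.

Fix $p$ as large as desired; constants may depend on it. The Azuma–Hoeffding inequality and a union bound show that, at any one admissible frequency, the following hold with probability at least $1-N^{-p}$:

(a) Every run of $m\ge C\ell$ gaps contains at least $cm$ gaps with $|1-D_j|\ge\delta/2$.

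(b) Over every run of $m$ indices, $\big|\sum_j(D_{j-1}-\chi)\rho_j'\big|\le C\sqrt{m\ell}$.

We call $\omega$ *good* if (a) and (b) hold for the chain and for its two images in (6).

Bad frequencies are rare in the following sense. For each $N$, let $\mu_N$ be a finite measure on admissible frequencies that does not depend on the gaps. By Fubini's theorem, Markov's inequality and the Borel–Cantelli lemma, almost surely the bad frequencies carry at most a fraction $N^{2-p}$ of $\mu_N$ for all large $N$.

Suppose that atoms $i-1$ and $i$ carry no source. Combining (7) for the two atoms gives

$$
\alpha(1-D_{i-1})R_i=-\lambda_{i-1}b_{i-1}+D_{i-1}(\lambda_i+\alpha^2-\beta^2)b_i .
$$

For every gap counted in (a), it follows that

$$
|b_{i-1}|^2+|b_i|^2\ge c|R_i|^2/\Lambda^2.\tag{19}
$$

If there are no sources farther along the chain, then $|R_i|^2\ge J_i\ge0$, and (18) gives $J_{i-2}\ge(1+c\kappa/\Lambda^2)J_i$. We apply this to disjoint pairs of atoms. At a good frequency, with no sources behind atom $j$, we obtain

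$$
J_{j+m}\le CJ_j\,e^{-c\kappa m/\Lambda^2}.\tag{20}
$$

For $m<C\ell$ the exponent is bounded, and (20) follows from the monotonicity of $J$.

### B. Large detunings

Let $\omega$ be good and $|\omega|\ge C_0\ell$, with $C_0$ large. By (8), $y_j=O(1/|\omega|)$ and $\rho_j'=\rho_j+O(1/|\omega|)$. Hence

$$
\rho_{j-1}-\chi\rho_j=(D_{j-1}-\chi)\rho_j'+O(1/|\omega|).
$$

Summing over $m$ consecutive indices, and using (b) and $|1-\chi|\ge\delta$, gives $|\sum\rho_j|\le C(\sqrt{m\ell}+m/|\omega|)$. In addition,

$$
\ln|1+\alpha y_j|=\mathrm{Re}\,\frac{\alpha^2+\alpha\beta\rho_j}{-i\omega}+O(\ell/|\omega|^2),\qquad \mathrm{Re}\,\frac1{-i\omega}=\frac h{|\omega|^2}.
$$

For a wave incident from the left, we conclude that

$$
\left|\ln\frac{|R_{j+m}|}{|R_j|}\right|\le C\left(\frac{\sqrt{m\ell}}{|\omega|}+\frac{m(h+\ell)}{|\omega|^2}\right).\tag{21}
$$

This limits how well any part of the chain can act as a mirror. Take $m=\lceil|\omega|^2/(h+\ell)\rceil$, which is large enough for (a) to apply. By (21), $|R|$ changes by a bounded factor over $m$ atoms.

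If $j+m\le N$, Eqs. (18) and (19) give $J_j\ge c\kappa m|R_{j+1}|^2/|\omega|^2$. Otherwise $J_j\ge|R_{N+1}|^2\ge c|R_{j+1}|^2$. Since $J_j=(1-|\rho_j|^2)|R_{j+1}|^2$, in both cases

$$
1-|\rho_j|^2\ge\frac{c\kappa}{h+\ell}\ge\frac c\ell .\tag{22}
$$

Now put a unit source on atom $k$ and set $R_1=0$, so that $b_j=G_{jk}$. Since $J_{k-1}\le0$, we have $|R_k|\le|L_k|+\beta|b_k|$. We also have $|L_k|\le|\rho_k|(|R_k|+\alpha|b_k|)$. By (22), both fields are $O(\ell|b_k|)$. The equation for atom $k$ then gives

$$
1/G_{kk}(\omega)=-i\omega+O(\ell).\tag{23}
$$

### C. Integrated estimates

Fix the line $h=1$ when $t_*<\infty$, and the line $h=0$ when $t_*=\infty$ in the lossy Markovian case. At good frequencies on this line,

$$
\mathrm{Re}\,G_{kk}\le C\ell^2/\Lambda^2,\qquad |b_j|^2\le C\ell^2J_{j-1}/\Lambda^2,\tag{24}
$$

where the second bound assumes that atoms $j,\dots,N$ carry no source. For $|\omega|\le C_1\ell$, these follow from $\|G\|\le1/\kappa$ and (18). For $|\omega|>C_1\ell$, with $C_1$ large, the first follows from (23) and the second from (8) and (22).

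By (18), a unit source on atom $k$ produces a flux $J_k\le2\,\mathrm{Re}\,G_{kk}$. A unit incident wave has $J_0\le1$. Write $\lesssim$ for an inequality up to a factor $C\ell^C$. Combining (20) and (24), we find for $j\ne k$

$$
|S|^2\lesssim e^{-cN/\Lambda^2},\qquad |u_j|^2\lesssim\frac{e^{-cj/\Lambda^2}}{\Lambda^2},\qquad |G_{jk}|^2\lesssim\frac{e^{-c|j-k|/\Lambda^2}}{\Lambda^4}.\tag{25}
$$

The case $j<k$ follows from (6); if $\beta=0$, these entries vanish.

At bad frequencies we use $\|G\|\le CN/(1+|\omega|)$, which follows from $\|G\|\le1/\kappa$ and $\|M+i\omega\|\le CN$. Taking $\mu_N=d\omega/(1+|\omega|^2)$ and $p$ large makes their contribution to the integrals below smaller than any prescribed power of $N$.

Since $\int\Lambda^{-4}e^{-cm/\Lambda^2}d\omega\le Cm^{-3/2}$ and $f(\omega)$ decays rapidly, Eqs. (6) and (25) give, for each fixed $n$ and $j\neq k$,

$$
\begin{gathered}
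\int|G_{jk}|^2d\omega\lesssim|j-k|^{-3/2},\qquad \int|s_j|^4d\omega\lesssim(N+1-j)^{-3/2},\\
\int(1+|\omega|)^{n}|u_jf|^2d\omega\lesssim j^{-2}.
\end{gathered}\tag{26}
$$

In the same way, $P_1(t_*)\le C\int|Sf|^2d\omega$ is smaller than every power of $N$. This proves the one-photon part of the theorem.

## V. TWO-PHOTON TRANSPORT

### A. Generation of pairs

In a lossless chain we have no useful bound on $K^{-1}$ at real frequencies. We therefore evaluate (10) at a large imaginary total frequency $i\eta$, which selects the leading edge of the pulse.

Let $\|f\|_\eta^2=\int e^{-\eta t}|f|^2dt$. By Plancherel's theorem this is an $L^2$ norm on the line $\mathrm{Im}\,\omega=\eta/2$. Since $\|f\|_\eta^2\ge e^{-\eta t}\int_0^tf^2$ for every $t>0$, we have $\ln\|f\|_\eta=o(\eta)$. We may thus let $\eta/\ell$ diverge slowly enough that

$$
\eta/\ell\to\infty,\qquad \eta\le\ell^{3/2},\qquad \|f\|_\eta=N^{-o(1)}.\tag{27}
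$$

Integration by parts and the convexity of $f$ near zero give, for large $\eta$,

$$
\|f'\|_\eta^2=\tfrac12\eta^2\|f\|_\eta^2-\int e^{-\eta t}ff''dt\le\eta^2\|f\|_\eta^2 .
$$

We first estimate $K(i\eta)$. Because $g$ is a contraction, $\sum_{j\ne k}|g_{jk}|^2\le1-|g_{kk}|^2$ and $|1-g_{kk}|^2\le2(1-\mathrm{Re}\,g_{kk})$. Therefore

$$
\sum_j|\eta K_{jk}(i\eta)-\delta_{jk}|\le4\eta\int_0^\infty e^{-\eta t}|1-g_{kk}|\,dt\le4\sqrt{2-2\eta\,\mathrm{Re}\,G_{kk}(i\eta)}=o(1).\tag{28}
$$

The last step uses (23); the frequency $i\eta$ is almost surely good for large $N$. The bound is uniform in $k$ and holds equally for row sums. Hence $\eta K(i\eta)\to1$ in the operator norms induced by the vector 1-norm and, by Schur's test, the Euclidean norm.

To estimate $F(i\eta)$, we compare $b$ with the solution for a resonant, lossless chiral chain,

$$
b_j^0(\omega)=-\frac{\alpha a^{j-1}f(\omega)}{\Gamma_R-i\omega},\qquad a=-\frac{\Gamma_R+i\omega}{\Gamma_R-i\omega}.\tag{29}
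$$

The functions $b_j^0(t)$ are real. On the line $\mathrm{Im}\,\omega=\eta/2$ we have $1-|a|^2=\alpha^2\eta/|\Gamma_R-i\omega|^2$. Summing geometric series gives

$$
\sum_{j\ge1}\|b_j^0\|_\eta^2=\frac{\|f\|_\eta^2}\eta=:\mathcal E,\qquad \sum_{j\ge1}j\|b_j^0\|_\eta^2=\frac{\|f'+\Gamma_Rf\|_\eta^2}{\alpha^2\eta^2}\le C\eta\,\mathcal E.\tag{30}
$$

By (4), $b-b^0=-Gw$, where

$$
w_j=(i\omega_j+\gamma+\Gamma_L+\beta^2Y_j)b_j^0,\qquad Y_j=\sum_{m=1}^{N-j}Z_m,\qquad Z_m=a^mD_j\cdots D_{j+m-1}.
$$

With $Z_0=1$, telescoping gives

$$
(1-a\chi)Y_j=a\chi(1-Z_{N-j})+\sum_{m=1}^{N-j}a(D_{j+m-1}-\chi)Z_{m-1}.
$$

The last sum is a martingale with increments bounded by $2|a|^m$. Also $|1-a\chi|\ge\delta/2$ for large $N$, because $|1-a|\le C/\eta$. The Azuma–Hoeffding inequality gives $|Y_j|^2\le C\ell/(1-|a|^2)$ for all $j$, with probability at least $1-N^{-p}$.

At the exceptional frequencies we use $|Y_j|\le N$ and argue as in Section IV A, with $\mu_N=|f|^2d\omega$. Since $\sum_{j\ge1}|b^0_j|^2/(1-|a|^2)=\sum_{j\ge1}j|b_j^0|^2$ and $\|G\|\le2/\eta$, Eq. (30) yields

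$$
\sum_{j\le N}\|b_j-b^0_j\|_\eta^2\le C\eta^{-2}(\ell^2+\ell\eta)\,\mathcal E=o(\mathcal E).
$$

As $b^0$ is real, the Cauchy–Schwarz inequality gives $\sum_j\big|F_j(i\eta)-\|b^0_j\|_\eta^2\big|=o(\mathcal E)$. We combine this with (28) and (30). The sources $q_j=q_j(i\eta)$ then satisfy

$$
\sum_jq_j=-(1+o(1))\|f\|_\eta^2,\qquad \sum_j|q_j|\le2\|f\|_\eta^2,\qquad \sum_{j>N^{1/4}}|q_j|=o(\|f\|_\eta^2).\tag{31}
$$

Thus the pairs are generated near the entrance, and the contributions of different atoms add in phase despite the disorder.

### B. Lower bound

Let $\nu_\pm=i\eta/2\pm\Delta$, where $W\le\Delta\le2W$ and $W=\ell\sqrt N$. Almost surely, for large $N$, both frequencies are good on at least half of this interval. Consider such a $\Delta$.

The right side of (21) is $O(\ell^{-1/2})$ for all $m\le N$. Applying (8) and (21) to the reversed chain and using (6), we find that $|S(\nu_\pm)|\to1$ and that $|s_j(\nu_\pm)|\le C/\Delta$ for every $j$.

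If $j\le N^{1/4}$, atom $j$ lies within $j$ steps of the exit of the reversed chain. There (8) gives $\rho=O(j/\Delta)$ and $R=S\,[1+O(j/\Delta)]$. Hence, uniformly in these $j$,

$$
s_j(\nu_\pm)=(1+o(1))\frac{\alpha S(\nu_\pm)}{\mp i\Delta}.
$$

The first term of (10) is negligible, since $|f(\nu_\pm)|\le C_n\Delta^{-n}$ for every $n$. By (31),

$$
|\psi(\nu_+,\nu_-)|=(1+o(1))\frac{\alpha^2\|f\|_\eta^2}{\Delta^2}.\tag{32}
$$

It remains to convert this amplitude into a probability. We apply Plancherel's theorem in $t_1-t_2$ and the Cauchy–Schwarz inequality in $(t_1+t_2)/2\ge0$:

$$
\frac\eta{2\pi}\int|\psi(\nu_+,\nu_-)|^2d\Delta\le\iint e^{-\eta(t_1+t_2)/2}|\psi(t_1,t_2)|^2dt_1dt_2\le P_2(t_*)+e^{-\eta t_*/2}.\tag{33}
$$

The second inequality uses $\iint|\psi|^2\le1$. By (27), the last term is smaller than every power of $N$. We arrive at

$$
P_2(\infty)\ge P_2(t_*)\ge c\,\eta\|f\|_\eta^4W^{-3}=N^{-3/2-o(1)}.\tag{34}
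$$

### C. Upper bound

Choose $h$ as in Section IV C, and let $z=E+2ih$ with $E$ real. For each vector $v$, the function $\mathrm{Re}\,(v,Kv)$ is nonnegative and harmonic in the half-plane identified in Section II B. The point $z$ lies at a fixed positive distance from its boundary.

By (28), $\mathrm{Re}\,K(i\eta)\ge1/(2\eta)$. Harnack's inequality then gives $\mathrm{Re}\,K(z)\ge c/(\eta^2+E^2)$, so that

$$
\|K(z)^{-1}\|\lesssim1+E^2.\tag{35}
$$

The transforms (11) are convolutions along $\mathrm{Im}\,\omega=h$. By (26) and the Cauchy–Schwarz inequality, for $j\ne k$ and every fixed $n$,

$$
|K_{jk}(z)|\lesssim|j-k|^{-3/2},\qquad |F_j(z)|\lesssim j^{-2}(1+|E|)^{-n}.\tag{36}
$$

We transfer this decay to $q$ by a commutator argument. Let $X=\mathrm{diag}(1,\dots,N)$, and let $\theta=3/8$ or $3/4$. Since $|j^\theta-k^\theta|\le|j-k|k^{\theta-1}$, the Hilbert–Schmidt norm obeys

$$
\big\|[K,X^\theta]X^{3/8-\theta}\big\|_{\rm HS}^2\lesssim\sum_{j\ne k}\frac{k^{-5/4}}{|j-k|}\lesssim1 .
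$$

The identity $KX^\theta q=-X^\theta F+[K,X^\theta]q$ therefore gives

$$
\|X^\theta q\|\lesssim(1+E^2)\left(\|X^\theta F\|+\|X^{\theta-3/8}q\|\right).\tag{37}
$$

Start from $\|q\|\lesssim(1+E^2)\|F\|$, apply (37) twice, and take $n=7$ in (36). The result is $\|X^{3/4}q\|\lesssim(1+|E|)^{-1}$.

At fixed $E$, the $L^2(d\nu_1)$ norm of the second term in (10) is at most

$$
\sum_j|q_j|\left(\int|s_j|^4d\omega\right)^{1/2}\lesssim\|X^{3/4}q\|\Big[\sum_jj^{-3/2}(N+1-j)^{-3/2}\Big]^{1/2}\lesssim\frac{N^{-3/4}}{1+|E|}.
$$

The first term in (10) is smaller in norm than every power of $N$, by Section IV C. Squaring, integrating over $E$, and using Plancherel's theorem, we obtain

$$
P_2(t_*)\le C\iint e^{-2h(t_1+t_2)}|\psi|^2dt_1dt_2\le C(\ln N)^CN^{-3/2}.\tag{38}
$$

Together with (34), this proves (13), including the stated cases with $t_*=\infty$.

### D. Multiphoton pulses

Choose $t_*>0$ so small that $\varepsilon=\int_0^{t_*}f^2<1$. By causality, the output before $t_*$ depends only on the reduced state of the input before $t_*$.

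For an $n$-photon Fock state, this reduced state is a binomial mixture of Fock states in the truncated mode. Its two-photon component has weight $\binom n2\varepsilon^2(1-\varepsilon)^{n-2}$. For $n=2$, that component alone accounts for $P_2(t_*)$. It follows that, for every $n\ge2$,

$$
\Pr(\text{at least two photons are transmitted})\ge\binom n2(1-\varepsilon)^{n-2}P_2(t_*).\tag{39}
$$

Coherences between different photon numbers do not affect photon counting. Averaging (39) over the number distribution of the input proves (14) and completes the proof of the theorem.

## VI. DISCUSSION

In a lossless bidirectional waveguide, position disorder localizes a single photon whenever the round-trip phase has a density, and (17) bounds the localization length for any chirality. Gaussian frequency disorder in a periodic chain localizes a photon exactly when the Bragg condition fails. These statements prove, and delimit, the numerical conclusion of Ref. [4].

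The same conclusion is false for two photons. The contrast is clearest in a lossless Markovian chain with random phases. There, independent photons would both be transmitted with probability $P_1(\infty)^2$, which is smaller than every power of $N$. The actual probability is at least $N^{-3/2-o(1)}$, and the same lower bound holds for a coherent pulse of any fixed nonzero amplitude. Atoms near the entrance emit pairs with a spectral tail proportional to $\Delta^{-4}$, and the chain is transparent for $\Delta$ beyond about $\sqrt N$. The exponent found in Ref. [9] thus requires neither integrability, chirality, weak coupling nor loss.

The theorem determines the exponent but not the prefactor, and it applies to pulses with a front. For the total transmission of lossless chains, and of bidirectional chains with retardation, we have proved only the lower bound. Whether long-lived two-excitation states make the total transmission larger remains open. Finally, the Hamiltonian (1) has unlimited bandwidth. In a waveguide of bandwidth $\Omega$, we expect the power law to be cut off near $N\sim(\Omega/\Gamma)^2$.
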